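\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Prescribed blow-up points for supercritical gKdV]{A short construction of solutions with $k$ prescribed blow-up points for $L^2$-supercritical gKdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lan proved that, for $p>5$ close to $5$, the equation $\partial_tu+(u_{xx}+u|u|^{p-1})_x=0$ has solutions with $C_0^\infty$ data which blow up at the self-similar rate at $k$ prescribed points, provided $k\le c|\log(p-5)|$. We give a short proof which works for every $k$. It starts from Koch's self-similar profile and three linear estimates for the Airy group. It uses no modulation theory, monotonicity formula, coercivity property or topological argument.
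\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
Let $p>5$ and $f(u)=u|u|^{p-1}$. We study real solutions of
\begin{equation}\label{CP}
\begin{cases}
\partial_tu+(u_{xx}+f(u))_x=0,\quad (t,x)\in[0,T)\times\R,\\
u(0)=u_0\in H^1(\R).
\end{cases}
\end{equation}
The local Cauchy theory is due to Kenig, Ponce and Vega \cite{KPV2} and to Strunk \cite{Stru}. The flow preserves the $L^2$ norm and the energy $E(u)=\frac12\int u_x^2-\frac1{p+1}\int|u|^{p+1}$. Set
\[
\alpha=\frac2{p-1},\qquad \sigma_c=\frac12-\alpha .
\]
The scaling $u\mapsto\beta^\alpha u(\beta^3t,\beta x)$ acts on solutions and preserves the $\dot H^{\sigma_c}$ norm of the data. The ground state $\Q_p$ is the positive even $H^1$ solution of $\Q_p''-\Q_p+\Q_p^p=0$.

\subsection{On self-similar blow-up}
For $p$ slightly above $5$, Koch \cite{K} found a number
\begin{equation}\label{bp}
b=b(p)=\frac{4\pi^2}{\Gamma(1/4)^4}(p-5)+O\big((p-5)^2\big)
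\end{equation}
and a solution $V$, close to $\Q_p$, of
\begin{equation}\label{SSE}
b(\alpha V+yV')+(V''-V+f(V))'=0 .
\end{equation}
It generates an exact self-similar solution, but $V\notin L^2$. Lan \cite{L1} used a truncation of $V$ to obtain an open subset of $H^1$ leading to blow-up at the self-similar rate. The corresponding result for the nonlinear Schr\"odinger equation (NLS) had been proved by Merle, Rapha\"el and Szeftel \cite{MRS}.

\subsection{Solutions with several blow-up points}
Blow-up at prescribed points goes back to Merle, for the $L^2$ critical NLS \cite{M1} and for the heat equation \cite{M2}. Later examples include $\log$-$\log$ bubbles for the critical NLS \cite{Fan} and type II bubbles for the energy supercritical NLS \cite{XLi}. Multi-bubble solutions of the critical gKdV equation are built in \cite{CM,LY}. For the supercritical equation \eqref{CP} the problem was solved by Lan \cite{L2}, with the following notion of blow-up point.

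\begin{definition}[\cite{L2}]\label{def}
If $u$ blows up at time $T<\infty$, its \emph{blow-up set} consists of those $z\in\R$ for which
\[
\liminf_{R\to0}\ \liminf_{t\to T}\ \frac1{R^{2\sigma_c}}\int_{|x-z|<R}|u(t)|^2\ \ge\ \frac12\int\Q_p^2 .
\]
\end{definition}

\subsection{Statement of the main theorem}
We reprove Lan's theorem, with no restriction on the number of points.

\begin{theorem}[Main Theorem]\label{MT}
There are universal constants $p^*>5$ and $C>0$ with the following property. Let $p\in(5,p^*)$, $k\ge1$, and let $x_1,\dots,x_k\in\R$ be distinct. Then there is $u_0\in C_0^\infty(\R)$ such that the solution of \eqref{CP} blows up at a time $T<\infty$, and its blow-up set is exactly $\{x_1,\dots,x_k\}$. With $b=b(p)$ and
\begin{equation}\label{par}
\lambda(t)=\sqrt[3]{3b(T-t)},\qquad x_j(t)=x_j-\frac{\lambda(t)}b,
\end{equation}
we have
\begin{equation}\label{dec}
u(t,x)=\sum_{j=1}^k\frac1{\lambda(t)^\alpha}\Q_p\Big(\frac{x-x_j(t)}{\lambda(t)}\Big)+\tilde u(t,x),
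\end{equation}
where, for $t$ close to $T$,
\begin{gather}
\lambda(t)^{1-\sigma_c}\|\tilde u_x(t)\|_{L^2}\le C\sqrt{k(p-5)},\label{err}\\
C^{-1}\sqrt k\le\lambda(t)^{1-\sigma_c}\|u_x(t)\|_{L^2}\le C\sqrt k .\label{rate}
\end{gather}
\end{theorem}

\noindent{\it Comments on Theorem \ref{MT}:}

{\it 1. Relation with Lan's statement.} Fix any $c>0$ and let $k\le c|\log(p-5)|$, as in \cite[Theorem 1.5]{L2}. The right side of \eqref{err} is then at most
\[
\delta(p)=C\sqrt{c(p-5)|\log(p-5)|},
\]
which tends to $0$ as $p\to5$. Since $(c|\log(p-5)|)^{-1/2}k\le\sqrt k\le k$, estimate \eqref{rate} gives
\[
c_0(p)k\le(T-t)^{(1-\sigma_c)/3}\|u_x(t)\|_{L^2}\le C_0(p)k .
\]
So we recover that theorem, with all the scales $\lambda_j$ equal to $\lambda$, after two misprints in its arXiv statement are corrected. There the factor $3$ of \eqref{par} is missing, and the solitons are centered at the limits $x_j$ instead of at moving points $x_j(t)\to x_j$. The proof in \cite{L2} yields both the factor $3$ and moving centers. With frozen centers the statement is false; see Remark \ref{frozen}.

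{\it 2. The exact profile.} Each bubble converges to Koch's profile: if $\Q_p$ is replaced by $V$ in \eqref{dec}, then the left side of \eqref{err} is $O(\lambda^\gamma)$ for some $\gamma>0$. We do not count the unstable directions, so we do not reprove the stability theorem of \cite{L1}.

{\it 3. What the proof uses.} The only earlier proof that we know is that of \cite{L2}. It modulates $3k$ parameters and closes a bootstrap with two monotonicity formulas, an $H^2$ estimate and a refined Strichartz estimate, referring to \cite{L1} for much of this analysis. Two topological arguments then synchronize the bubbles and place them. We share with that proof its starting point, Koch's theorem on the ODE \eqref{SSE}. Beyond it we use only the Airy estimates \eqref{airy} and textbook functional analysis. No dynamical result of \cite{L1,L2} is needed.

{\it 4. Origin of the ideas.} Iterating the operation ``solve, then rescale'' is the renormalization method of Bricmont, Kupiainen and Lin \cite{BKL}. Writing the linearized flow at a self-similar profile as a decaying part plus a compact part, so that only finitely many directions are unstable, is a known principle; see Donninger \cite{D} and Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}. The closest result of this type is that of Z.~Li \cite{ZLi}, for one bubble of NLS in $\dot H^\sigma\cap\dot H^1$. A related splitting is used in \cite{OAI} to pass from the whole space to large tori. Replacing the unstable modes by compactly supported functions comes from Li and Zhou \cite{LZ}; see also \cite{ZLi}. Section \ref{S4} is a shadowing argument in the spirit of \cite{CLP}, and \eqref{Ga} is the first step of the usual multiple scattering expansion for distant potentials. Our contribution is to show that these tools suffice for \eqref{CP}. The main point is Proposition \ref{PK}, which gives compactness and decoupling together, despite the derivative in the nonlinearity.

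\subsection{Outline of the proof}
\subsubsection{Renormalization (Section \ref{S2})}
The space $X=\dot H^{1/4}\cap\dot H^1$ contains the profile, and $C_0^\infty$ is dense in it. Solving \eqref{CP} for a short time and rescaling defines a map on a ball of $X$ which fixes a translate $W$ of $V$. Its free part is a strict contraction, because $\sigma_c<1/4$.

\subsubsection{Decoupling (Section \ref{S3})}
The derivative of this map at $W$ is the free part plus a compact operator. At a sum of distant translates of $W$, the compact parts add up, with a small error.

\subsubsection{End of the proof (Sections \ref{S4} and \ref{S5})}
Sums of translates of $W$ whose centers separate geometrically form an approximate orbit. The contraction principle gives a true orbit which starts in $C_0^\infty$ and approaches it exponentially. The blow-up time and points are built into the approximate orbit, so they need no adjustment.

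\subsection{Notations}
We write $\langle y\rangle=(1+y^2)^{1/2}$, $D=|\partial_x|$, $\LL=\partial_t+\partial_x^3$ and $\tau_yg=g(\cdot-y)$. For a finite family $a=(a_j)$ of distinct points, $d(a)=\min_{i\ne j}|a_i-a_j|$, with $d(a)=\infty$ for a single point. The letter $C$ denotes universal constants. Constants in $\lesssim$ and $O(\cdot)$ may depend on $p$ and $k$, but not on $a$ or on the index $n$ of a sequence.

\section{Self-similar profile and renormalization}\label{S2}

\subsection{Self-similar profile}
We quote Koch's result in the normalization of \cite[Proposition 2.1 and Remark 2.3]{L1}, where the statement of the derivative bounds of \cite{K} is slightly corrected.

\begin{proposition}[Koch \cite{K}]\label{koch}
There is $p^*>5$ such that for $p\in(5,p^*)$ there are $b>0$ satisfying \eqref{bp} and a smooth solution $V$ of \eqref{SSE} with $\|V-\Q_p\|_{L^\infty}\le Cb$ and, for $m=0,1,2$,
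\[
|V^{(m)}(y)|\le C\begin{cases}
b^{1+m}(1-by)^{-\alpha-m}+e^y,& y\le0,\\
e^{-y/10},&0<y\le b^{-1},\\
e^{-\frac1{3b}}\big(1+b^{-2/3}(by-1)\big)^{-\alpha-m},&y>b^{-1}.
\end{cases}
\]
\end{proposition}

We decrease $p^*$ when needed; in particular $b<1/2$ and $\sigma_c<1/4<\alpha$. Of the derivative bounds we keep only the consequence
\begin{equation}\label{decay}
|V^{(m)}(y)|\le C\langle y\rangle^{-\alpha-m},\qquad m=0,1,2 .
\end{equation}
The translate $W(y)=V(y+b^{-1})$ solves
\begin{equation}\label{W}
b(\alpha W+yW')+(W''+f(W))'=0 .
\end{equation}
Until the final rescaling we take $T=1/(3b)$, so that $\lambda(t)=(1-3bt)^{1/3}$. By \eqref{W},
\[
U(t,x)=\lambda(t)^{-\alpha}W\big(x/\lambda(t)\big)
\]
solves the gKdV equation for $t<T$.

\begin{lemma}\label{mass}
We have $\|V'-\Q_p'\|_{L^2}^2\le Cb$. Moreover $\mu(R)=R^{-2\sigma_c}\int_{-R}^RW^2$ has a finite limit $\mu_\infty>\frac12\int\Q_p^2$ as $R\to\infty$.
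\end{lemma}

\begin{proof}
Integration by parts and \eqref{decay} give
\[
\|V'-\Q_p'\|_{L^2}^2\le\|V-\Q_p\|_{L^\infty}\|V''-\Q_p''\|_{L^1}\le Cb .
\]
Multiplying \eqref{W} by $2W$, we obtain
\[
b\big((yW^2)'-2\sigma_cW^2\big)=-H',\qquad H=2WW''-(W')^2+\tfrac{2p}{p+1}|W|^{p+1},
\]
and $\|H\|_{L^1}\le C$ by \eqref{decay}. Integration over $[-R,R]$ yields
\[
bR^{1+2\sigma_c}\mu'(R)=H(-R)-H(R).
\]
Hence $\mu_\infty$ exists and $|\mu_\infty-\mu(b^{-2})|\le Cb$. Finally $\mu(b^{-2})\ge b^{4\sigma_c}\int_{|y|<1/b}V^2$. The right side tends to $\int\Q_5^2$ as $p\to5$, because $\sigma_c\le Cb$ and $|V-\Q_p|\le Cb$.
\end{proof}

From now on $p$ and $k$ are fixed.

\subsection{Local Cauchy theory}
Let $X$ be the real Hilbert space $\dot H^{1/4}\cap\dot H^1$, with $\|g\|_X^2=\|D^{1/4}g\|_{L^2}^2+\|g'\|_{L^2}^2$. Then $H^1\subset X\subset L^4\cap L^\infty$, and $C_0^\infty$ is dense in $X$. Also $W\in X$. Indeed, cut $W$ with a smooth dyadic partition of unity. The piece supported in $\langle y\rangle\sim2^\ell$ has $\dot H^s$ norm $O(2^{(\sigma_c-s)\ell})$ for $s=0,1$, hence also for $s=1/4$, so the pieces are summable in $X$.

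We use the local smoothing, Strichartz and maximal function estimates of Kenig, Ponce and Vega \cite{KPV1}, \cite[Section 3]{KPV2}:
\begin{equation}\label{airy}
\begin{gathered}
\|\partial_xe^{-t\partial_x^3}g\|_{L^\infty_xL^2_t}+\|D^{1/4}e^{-t\partial_x^3}g\|_{L^4_tL^\infty_x}\le C\|g\|_{L^2},\\
\|e^{-t\partial_x^3}g\|_{L^4_xL^\infty_t}\le C\|D^{1/4}g\|_{L^2}.
\end{gathered}
\end{equation}
Let $I=[0,t_1]$, where $0<t_1\le\min(1,T/2)$ is chosen below. Time norms are taken over $I$. Define
\[
Z=L^2(I,H^1),\qquad Y=\{u\in C(I,X):\LL u\in Z\},
\]
with $\|u\|_Y^2=\|u(0)\|_X^2+t_1\|\LL u\|_Z^2$. Duhamel's formula
\[
u=e^{-t\partial_x^3}u(0)+\mathcal D\LL u,\qquad \mathcal DF(t)=\int_0^te^{-(t-s)\partial_x^3}F(s)\,ds,
\]
identifies $Y$ with the Hilbert space $X\times Z$, and $\|\mathcal DF\|_Y=t_1^{1/2}\|F\|_Z$. By \eqref{airy} and Minkowski's inequality,
\begin{equation}\label{emb}
\|u\|_{L^\infty_tX}+\|u\|_{L^4_xL^\infty_t}+\|u_x\|_{L^4_tL^\infty_x}+\|u_{xx}\|_{L^\infty_xL^2_t}\le C\|u\|_Y .
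\end{equation}
Since $t_1\le1$, the $L^4_tL^\infty_x$ norm dominates the $L^\infty_xL^2_t$ norm. Therefore \eqref{emb} and the dual of the first line of \eqref{airy} give, respectively,
\begin{gather}
\|u\|_{L^\infty_xL^2_t}+\|u_x\|_{L^\infty_xL^2_t}\le C\|u\|_Y,\label{emb2}\\
\Big\|\int_Ie^{t\partial_x^3}F(t)\,dt\Big\|_X\le C\|F\|_{L^1_xL^2_t}\qquad(F\in Z).\label{dual}
\end{gather}

\begin{lemma}\label{NL}
The map $N(u)=\partial_xf(u)$ is $C^1$ from $Y$ to $Z$, with $N'(u)v=\partial_x(f'(u)v)$. On each ball $\|u\|_Y\le R$, the derivative $N'$ is Lipschitz, with a constant independent of $t_1$.
\end{lemma}

\begin{proof}
By Taylor's formula it suffices to bound $\partial_x(f^{(m)}(u)v_1\cdots v_m)$ in $Z$ for $m=0,1,2$, when $\|u\|_Y\le R$ and $\|v_i\|_Y\le1$. Since $p>5$ and $u$ is bounded, $|f^{(\ell)}(u)|\lesssim_R|u|^{5-\ell}$ for $\ell\le4$. Thus the first and second $x$-derivatives of $f^{(m)}(u)v_1\cdots v_m$ are bounded pointwise by sums of terms
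\[
|z_1z_2z_3z_4\,\partial_xz_5|,\qquad|z_1z_2z_3\,\partial_xz_4\,\partial_xz_5|,\qquad|z_1z_2z_3z_4\,\partial_x^2z_5|,
\]
with $z_i\in\{u,v_1,\dots,v_m\}$. Each is bounded in $L^2_{t,x}$ by \eqref{emb}. In the first two, put $\partial_xz_5$ in $L^\infty_tL^2_x$, and in the second put $\partial_xz_4$ in $L^4_tL^\infty_x$. In the third, put $z_3,z_4$ in $L^4_xL^\infty_t$ and $\partial_x^2z_5$ in $L^\infty_xL^2_t$. All other factors go in $L^\infty_{t,x}$.
\end{proof}

Let $R_0=k\|W\|_X+1$. Note that $N(0)=0$, $N'(0)=0$, and that $\LL U=-\partial_xf(U)$ is bounded in $H^1$ on $[0,T/2]$ by \eqref{decay}. We can therefore fix $t_1$ so small that
\begin{equation}\label{t1}
\|U\|_Y\le2\|W\|_X,\qquad t_1^{1/2}\|N'(u)\|_{Y\to Z}\le\tfrac12\quad\text{for }\|u\|_Y\le2R_0 .
\end{equation}
For $\|g\|_X<R_0$, the map $u\mapsto e^{-t\partial_x^3}g-\mathcal DN(u)$ is a $\frac12$-contraction of the ball $\|u\|_Y\le2R_0$. Its fixed point $u[g]$ solves the gKdV equation on $I$ with data $g$, and $u[W]=U$. By the implicit function theorem, $g\mapsto u[g]$ is $C^1$. Its derivative $(\Id+\mathcal DN'(u[g]))^{-1}e^{-t\partial_x^3}$ has norm at most $2$ and is Lipschitz in $g$. Set
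\[
\Psi(g)=e^{t_1\partial_x^3}\,u[g](t_1)-g\in X .
\]
Then $\Psi'$ is Lipschitz on $\{\|g\|_X<R_0\}$, and
\begin{equation}\label{dPsi}
\Psi'(g)h=-\int_Ie^{t\partial_x^3}N'(u[g])v\,dt,
\end{equation}
where $v$ is the unique solution in $Y$ of $\LL v=-N'(u[g])v$, $v(0)=h$.

\subsection{The renormalization map}
Let $\theta=\lambda(t_1)\in(0,1)$ and
\[
(Sg)(x)=\theta^\alpha\big(e^{-t_1\partial_x^3}g\big)(\theta x).
\]
The operator $S$ is invertible on $X$ and multiplies the $\dot H^s$ norm by $\theta^{s-\sigma_c}$. We have
\begin{equation}\label{S}
\|S\|_{X\to X}\le\theta^{\alpha-1/4}<1,\qquad S\tau_y=\tau_{y/\theta}S .
\end{equation}
Solving on $I$ and rescaling sends $g$ to $\theta^\alpha u[g](t_1,\theta\,\cdot)=S(g+\Psi(g))$. Since $u[W]=U$,
\begin{equation}\label{fix}
W=S(W+\Psi(W)).
\end{equation}
For a family $a$ of at most $k$ points, put
\[
W_a=\sum_j\tau_{a_j}W,\qquad U_a=\sum_j\tau_{a_j}U .
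\]
Then $\|W_a\|_X\le R_0-1$ and $\|U_a\|_Y\le2R_0$. Theorem \ref{MT} will follow from the next statement, which is proved in Section \ref{S4}.

\begin{proposition}\label{orbit}
There are $\rho\in(\theta^{\alpha-1/4},1)$ and $d_0>0$ such that, for every $a\in\R^k$ with $d(a)\ge d_0$, there is a sequence $(g_n)_{n\ge0}$ in $X$ with
\[
g_0\in C_0^\infty,\qquad g_{n+1}=S(g_n+\Psi(g_n)),\qquad\|g_n-W_{a/\theta^n}\|_X<\rho^n .
\]
\end{proposition}

\section{Decoupling of the bubbles}\label{S3}

In this section $a$ is a family of at most $k$ distinct points, and $\Omega_j$ is the set of $x\in\R$ for which $a_j$ is a nearest point of $a$. On $\Omega_j$ we have $|x-a_i|\ge\max(|x-a_j|,d(a)/2)$ for $i\ne j$. So \eqref{decay} gives, on $I\times\Omega_j$ and for $m\le2$,
\begin{equation}\label{pt}
|\partial_x^m\tau_{a_i}U|\lesssim\langle x-a_j\rangle^{-\alpha}\ \text{ for all }i,\qquad
|\partial_x^m\tau_{a_i}U|\lesssim d(a)^{-\alpha}\ \text{ for }i\ne j .
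\end{equation}
We will combine this with $(p-1)\alpha=2$.

\subsection{The interaction error}

\begin{lemma}\label{inter}
We have
\[
\|u[W_a]-U_a\|_Y+\Big\|\Psi(W_a)-\sum_j\tau_{a_j}\Psi(W)\Big\|_X\lesssim d(a)^{-\alpha}.
\]
\end{lemma}

\begin{proof}
Let $e=f(U_a)-\sum_if(\tau_{a_i}U)$. On $I\times\Omega_j$, with $v=U_a-\tau_{a_j}U$,
\[
e=v\int_0^1f'(\tau_{a_j}U+sv)\,ds-\sum_{i\ne j}f(\tau_{a_i}U).
\]
By \eqref{pt}, $|e_x|+|e_{xx}|\lesssim d(a)^{-\alpha}\langle x-a_j\rangle^{-2}$ there. Hence $\|e_x\|_Z\lesssim d(a)^{-\alpha}$. Since
\[
u[W_a]-U_a=-\mathcal D\big(N(u[W_a])-N(U_a)\big)-\mathcal De_x,
\]
the first bound follows from \eqref{t1}. It implies the second, because the difference to be estimated equals $e^{t_1\partial_x^3}(u[W_a]-U_a)(t_1)$.
\end{proof}

\subsection{The linearized map}

\begin{proposition}\label{PK}
The operator $K=\Psi'(W)$ is compact on $X$, and
\begin{equation}\label{split}
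\Big\|\Psi'(W_a)-\sum_j\tau_{a_j}K\tau_{-a_j}\Big\|_{X\to X}\to0\qquad\text{as }d(a)\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
Let $a^n$ be families with a fixed number of points and $d(a^n)\to\infty$, and let $h_n$ be bounded in $X$. After extraction, $\tau_{-a^n_j}h_n\rightharpoonup h^j$ in $X$ for each $j$. We claim that, along a further subsequence,
\begin{equation}\label{claim}
\Psi'(W_{a^n})h_n-\sum_j\tau_{a_j^n}Kh^j\to0\quad\text{in }X .
\end{equation}
When each $a^n$ is the single point $0$, this says that $K$ is compact. In general it then follows that $K\tau_{-a^n_j}h_n\to Kh^j$, so \eqref{claim} also proves \eqref{split}.

Let $v_n$ be the function in \eqref{dPsi} for $g=W_{a^n}$ and $h=h_n$. It is bounded in $Y$. Set $F_n=\partial_x(f'(U_{a^n})v_n)$. By Lemmas \ref{NL} and \ref{inter},
\begin{equation}\label{vn}
\LL v_n+F_n\to0\ \text{ in }Z,\qquad\Psi'(W_{a^n})h_n+\int_Ie^{t\partial_x^3}F_n\,dt\to0\ \text{ in }X .
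\end{equation}
After extraction, $\tau_{-a^n_j}v_n\rightharpoonup v^j$ in $Y$, and $v^j(0)=h^j$. Put $F^j=\partial_x(f'(U)v^j)$.

Fix $R>0$. By \eqref{emb}, a bounded subset of $Y$ is bounded in $L^2(I,H^2(-R,R))$, and the time derivatives $v_t=\LL v-v_{xxx}$ are bounded in $L^2(I,H^{-1}(-R,R))$. By the Aubin--Lions lemma, $\tau_{-a^n_j}v_n\to v^j$ strongly in $L^2(I,H^1(-R,R))$. By \eqref{pt}, $\tau_{-a_j^n}U_{a^n}\to U$ uniformly on $I\times[-R,R]$, together with the first $x$-derivative. Hence
\begin{equation}\label{loc}
\tau_{-a^n_j}F_n\to F^j\quad\text{in }L^2(I\times[-R,R]),\text{ for every }R .
\end{equation}
With \eqref{vn}, this gives $\LL v^j=-F^j=-N'(U)v^j$. So, by \eqref{dPsi},
\begin{equation}\label{Kh}
Kh^j=-\int_Ie^{t\partial_x^3}F^j\,dt .
\end{equation}

Next, \eqref{pt} and \eqref{emb2} give
\[
\|F_n(\cdot,x)\|_{L^2_t}\lesssim\sum_j\langle x-a_j^n\rangle^{-2},\qquad\|F^j(\cdot,x)\|_{L^2_t}\lesssim\langle x\rangle^{-2}.
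\]
Consider the $L^1_xL^2_t$ norm of $F_n-\sum_j\tau_{a_j^n}F^j$. The region at distance more than $R$ from all the $a^n_j$ contributes $O(1/R)$, uniformly in $n$. The contribution of each interval $|x-a_j^n|\le R$ tends to $0$, by \eqref{loc} and the decay of the $F^i$ with $i\ne j$. So this norm tends to $0$. Now \eqref{claim} follows from \eqref{dual}, \eqref{vn} and \eqref{Kh}.
\end{proof}

\section{Existence of an orbit with $k$ bubbles}\label{S4}

Let $M=S+SK$. By \eqref{S} and the analytic Fredholm theorem, applied to $\Id-(\zeta-S)^{-1}SK$ on the complexification of $X$, the spectrum of $M$ in $\{|\zeta|>\theta^{\alpha-1/4}\}$ consists of isolated eigenvalues of finite algebraic multiplicity. Fix $\rho\in(\theta^{\alpha-1/4},1)$ such that none has modulus $\rho$. This is all the spectral information we need.

Let $\XX$ be the Banach space of sequences $w=(w_n)_{n\ge0}$ in $X$ with
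\[
\|w\|_\XX=\sup_n\rho^{-n}\|w_n\|_X<\infty .
\]
We let $K$ act on $\XX$ term by term, and define
\[
(Aw)_n=S^{-1}w_{n+1}-w_n,\qquad(Bh)_n=\sum_{0\le m<n}S^{n-m}h_m .
\]
Both operators are bounded on $\XX$, since $\|S\|<\rho$. Moreover $AB=\Id$ and $(Bh)_0=0$.

\subsection{The linear problem for one bubble}

\begin{lemma}\label{one}
There is a bounded operator $G$ on $\XX$ such that $(A-K)G=\Id$ and $(Gh)_0\in C_0^\infty$ for all $h$. Moreover, the vectors $\rho^{-n}(GKh)_n$ with $n\ge0$ and $\|h\|_\XX\le1$ all lie in one compact set $\mathcal C\subset X$.
\end{lemma}

\begin{proof}
The equation $(A-K)w=h$ reads $w_{n+1}=Mw_n+Sh_n$. Let $P$ be the Riesz projection of $M$ associated with $\{|\zeta|>\rho\}$. It is real and has finite rank. The subspace $P(C_0^\infty)$ is dense in $PX$, hence equal to it. So there is a linear map $J:PX\to C_0^\infty$ with $PJ=\Id$. Put
\[
\Gamma_\ell=M^\ell(\Id-P)\quad(\ell\ge0),\qquad\Gamma_\ell=-(M|_{PX})^\ell P\quad(\ell<0).
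\]
By the spectral radius formula,
\begin{equation}\label{sum}
\sum_{\ell\in\mathbb Z}\rho^{-\ell}\|\Gamma_\ell\|<\infty .
\end{equation}
Define
\[
v_n=\sum_{m\ge0}\Gamma_{n-1-m}Sh_m,\qquad(Gh)_n=v_n+\Gamma_nJv_0,
\]
which makes sense because $v_0\in PX$. By \eqref{sum}, $G$ is bounded. The operator $\Gamma_{\ell+1}-M\Gamma_\ell$ equals $\Id$ for $\ell=-1$ and vanishes otherwise, so $Gh$ solves the equation. Also $(Gh)_0=v_0+(\Id-P)Jv_0=Jv_0\in C_0^\infty$.

Finally, replace $h$ by $Kh$ with $\|h\|_\XX\le1$. Then
\[
\rho^{-n}(GKh)_n=\sum_{\ell\in\mathbb Z}\rho^{-\ell}\Gamma_\ell c_\ell,
\]
where $c_{n-1-m}=\rho^{-1}SK(\rho^{-m}h_m)$ for $m\ge0$, $c_n=Jv_0$, and $c_\ell=0$ for $\ell>n$. Since $K$ and $J$ are compact, all the $c_\ell$ lie in a compact set $\mathcal C_0$ independent of $n$ and $h$. By \eqref{sum}, the map $(c_\ell)\mapsto\sum\rho^{-\ell}\Gamma_\ell c_\ell$ is continuous on the compact product $\mathcal C_0^{\mathbb Z}$. Take $\mathcal C$ to be its image.
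\end{proof}

\subsection{The linear problem for $k$ bubbles}
Given $a\in\R^k$, define isometries of $\XX$ by $(\TT_jw)_n=\tau_{a_j/\theta^n}w_n$. They commute with $A$, by \eqref{S}. Set
\begin{equation}\label{Ga}
K_j=\TT_jK\TT_j^{-1},\qquad A_a=A-\sum_jK_j,\qquad G_a=B+\sum_j\TT_jGK\TT_j^{-1}B .
\end{equation}
The operators $A_a$ and $G_a$ are bounded uniformly in $a$, and $(G_ah)_0\in C_0^\infty$ for all $h\in\XX$.

\begin{lemma}\label{many}
We have $\|\Id-A_aG_a\|_{\XX\to\XX}\to0$ as $d(a)\to\infty$.
\end{lemma}

\begin{proof}
From $AB=\Id$ and $(A-K_j)\TT_jG=\TT_j$ we get
\[
\Id-A_aG_a=\sum_{i\ne j}\TT_i\big(K\TT_i^{-1}\TT_jGK\big)\TT_j^{-1}B .
\]
By Lemma \ref{one}, the operator in parentheses has norm at most
\[
\sup\{\|K\tau_yg\|_X:\ |y|\ge d(a),\ g\in\mathcal C\}.
\]
As $|y|\to\infty$, $\tau_yg\rightharpoonup0$ in $X$, so $K\tau_yg\to0$. The convergence is uniform on the compact set $\mathcal C$, because the operators $K\tau_y$ are uniformly bounded.
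\end{proof}

\subsection{Proof of Proposition \ref{orbit}}
Here $o(1)$ refers to the limit $d(a)\to\infty$. Write $g_n=W_{a/\theta^n}+w_n$. By \eqref{S} and \eqref{fix},
\[
S^{-1}W_{a/\theta^{n+1}}=W_{a/\theta^n}+\sum_j\tau_{a_j/\theta^n}\Psi(W).
\]
So the recursion for $g_n$ is equivalent to $A_aw=\mathcal N(w)$, where
\[
\mathcal N(w)_n=\Psi(W_{a/\theta^n}+w_n)-\sum_j\tau_{a_j/\theta^n}\Psi(W)-\sum_j(K_jw)_n .
\]
Since $d(a/\theta^n)=\theta^{-n}d(a)$ and $\theta^\alpha<\rho$, Lemma \ref{inter} gives $\|\mathcal N(0)\|_\XX=o(1)$. By \eqref{split} and the Lipschitz continuity of $\Psi'$, the map $\mathcal N$ has Lipschitz constant $O(\eta)+o(1)$ on the ball $\|w\|_\XX\le\eta$, for $\eta<1$.

Let $\varepsilon>0$ be small. By density, choose $\varphi\in C_0^\infty$ with $\|\varphi-W_a\|_X\le\varepsilon^2$, and let $\bar w=(\varphi-W_a,0,0,\dots)$. We look for $w$ in the form $\bar w+G_ah$. The equation becomes
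\[
h=\mathcal N(\bar w+G_ah)+(\Id-A_aG_a)h-A_a\bar w .
\]
At $h=0$ the right side has norm $O(\varepsilon^2)+o(1)$. By Lemma \ref{many}, its Lipschitz constant on the ball $\|h\|_\XX\le\varepsilon$ is $O(\varepsilon)+o(1)$. Taking first $\varepsilon$ small and then $d_0$ large, we obtain a contraction of this ball. Its fixed point gives a solution with $\|w\|_\XX=O(\varepsilon)<1$ and $g_0=\varphi+(G_ah)_0\in C_0^\infty$.\qed

\section{Proof of Theorem \ref{MT}}\label{S5}

The scaling $u\mapsto\beta^\alpha u(\beta^3t,\beta x)$ divides the blow-up points by $\beta$ and the blow-up time by $\beta^3$, and it preserves all the assertions of the theorem. It therefore suffices to treat the points $a_j=\beta x_j$, with $\beta$ so large that $d(a)\ge d_0$. Let $(g_n)$ be given by Proposition \ref{orbit}.

\medskip
\noindent{\bf Step 1. The solution.} Let $t_n=(1-\theta^{3n})T$. Then $t_{n+1}=t_n+\theta^{3n}t_1$ and $\lambda(t_n+\theta^{3n}s)=\theta^n\lambda(s)$. Define $u$ on $[0,T)\times\R$ by
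\begin{equation}\label{glue}
u(t_n+\theta^{3n}s,\theta^ny)=\theta^{-n\alpha}u[g_n](s,y),\qquad s\in I .
\end{equation}
The recursion for $g_n$ says that the pieces match at the times $t_n$. So $u$ solves the gKdV equation with $u_0=g_0\in C_0^\infty$. Since $\LL u\in L^2_{\rm loc}([0,T),H^1)$, Duhamel's formula gives $u\in C([0,T),H^1)$.

This is the only solution of \eqref{CP} which is continuous in $H^1$. Indeed, if $u+v$ is another, then on compact time intervals
\[
\frac d{dt}\int v^2=-2\int\big(f(u+v)-f(u)-f'(u)v\big)u_x\le\mathrm{const}\cdot\|u_x\|_{L^\infty}\int v^2,
\]
and $v=0$ by \eqref{emb} and Gronwall's lemma.

\medskip
\noindent{\bf Step 2. The decomposition and the rate.} Let $r=u-U_a$. The change of variables \eqref{glue} turns $r$ on $[t_n,t_{n+1}]$ into $r_n=u[g_n]-U_{a/\theta^n}$. By Proposition \ref{orbit} and Lemma \ref{inter},
\begin{equation}\label{rn}
\|r_n\|_Y\lesssim\rho^n+\theta^{\alpha n}\lesssim\rho^n .
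\end{equation}
Hence $\lambda^{1-\sigma_c}\|r_x(t)\|_{L^2}\lesssim\lambda^\gamma$, where $\gamma>0$ is defined by $\theta^\gamma=\rho$. On the other hand,
\[
U_a(t,x)=\sum_j\lambda^{-\alpha}V\Big(\frac{x-(a_j-\lambda/b)}\lambda\Big).
\]
The centers are those of \eqref{par}, and their mutual distances divided by $\lambda$ tend to infinity. Distant translates of an $L^2$ function are asymptotically orthogonal. So, as $t\to T$,
\[
\lambda^{1-\sigma_c}\|u_x\|_{L^2}\to\sqrt k\,\|V'\|_{L^2},\qquad\lambda^{1-\sigma_c}\|\tilde u_x\|_{L^2}\to\sqrt k\,\|V'-\Q_p'\|_{L^2}.
\]
With Lemma \ref{mass} and \eqref{bp}, this proves \eqref{err} and \eqref{rate}. In particular $u$ blows up at time $T$.

\medskip
\noindent{\bf Step 3. The blow-up set.} The $L^1_t\dot H^{\sigma_c}$ norm of $\LL r$ is scale invariant. So \eqref{rn} gives
\[
\|\LL r\|_{L^1([0,T),\dot H^{\sigma_c})}=\sum_n\|\LL r_n\|_{L^1(I,\dot H^{\sigma_c})}\lesssim\sum_n\rho^n<\infty .
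\]
As $t\to T$, the first term of $r=e^{-t\partial_x^3}r(0)+\mathcal D\LL r$ converges in $X\subset L^\infty$, and the second converges in $\dot H^{\sigma_c}\subset L^{1/\alpha}$. Thus $r(t)$ has a limit $r^*$ in $L^{1/\alpha}_{\rm loc}$. For every $z\in\R$, H\"older's inequality gives
\[
\lim_{t\to T}\frac1{R^{2\sigma_c}}\int_{|x-z|<R}r(t)^2\lesssim\|r^*\|_{L^{1/\alpha}(z-R,z+R)}^2\to0\qquad\text{as }R\to0 .
\]
Next, $|U(t,x)|\lesssim|x|^{-\alpha}$ uniformly in $t$. So a bubble $\tau_{a_j}U$ with $a_j\ne z$ stays bounded near $z$, and the same quantity for this bubble is at most a constant times $R^{1-2\sigma_c}$. If $a_j=z$, then
\[
\frac1{R^{2\sigma_c}}\int_{|x-z|<R}|\tau_{a_j}U(t)|^2=\mu\Big(\frac R{\lambda(t)}\Big)\to\mu_\infty\qquad\text{as }t\to T .
\]
By the triangle inequality in $L^2(z-R,z+R)$,
\[
\lim_{R\to0}\ \liminf_{t\to T}\frac1{R^{2\sigma_c}}\int_{|x-z|<R}u(t)^2=
\begin{cases}\mu_\infty,&z\in\{a_1,\dots,a_k\},\\0,&\text{otherwise.}\end{cases}
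\]
Since $\mu_\infty>\frac12\int\Q_p^2$ by Lemma \ref{mass}, the blow-up set is exactly $\{a_1,\dots,a_k\}$. Theorem \ref{MT} is proved.\qed

\begin{remark}[The centers must move]\label{frozen}
We justify the last assertion of Comment 1. Fix $k=2$ and $x_1\ne x_2$. Suppose that, along a sequence $p\to5$, there are solutions $u_p$ satisfying \eqref{dec} near their blow-up times with constant centers $x_j$. Suppose also that the scales are $\lambda_j=(1+o(1))\sqrt[3]{\kappa b(T-t)}$ for a fixed $\kappa>0$, and that $\lambda_j^{1-\sigma_c}\|\tilde u_x\|_{L^2}=o(1)$. Here $o(1)$ refers to $p\to5$. Put
\[
v_p(s,y)=\ell^\alpha u_p(t_*+\ell^3s,x_1+\ell y),\qquad \ell=\lambda_1(t_*),\quad 0\le s\le1,
\]
with $t_*=t_*(p)$ so close to $T$ that $\ell\to0$ and $E(v_p)=\ell^{2-2\sigma_c}E(u_p)\to0$.

Since $b\to0$, we have $\lambda_j/\ell\to1$ on this time interval. So $\partial_yv_p$ is bounded in $L^2$ and tends to $\Q_5'$ in $L^2_{\rm loc}$, uniformly in $s$. The energy then bounds $v_p(s)$ in $L^{p+1}$, which excludes an additive constant in the limit. Hence $v_p\to\Q_5$ locally uniformly, and $\Q_5$ is a stationary solution of the quintic equation. This is false, since $(\Q_5''+\Q_5^5)'=\Q_5'\ne0$.
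\end{remark}

\begin{thebibliography}{99}

\bibitem{BKL} J. Bricmont, A. Kupiainen and G. Lin, \emph{Renormalization group and asymptotics of solutions of nonlinear parabolic equations}, Comm. Pure Appl. Math. \textbf{47} (1994), 893--922.

\bibitem{CLP} S.-N. Chow, X.-B. Lin and K. J. Palmer, \emph{A shadowing lemma with applications to semilinear parabolic equations}, SIAM J. Math. Anal. \textbf{20} (1989), 547--557.

\bibitem{CM} V. Combet and Y. Martel, \emph{Construction of multibubble solutions for the critical gKdV equation}, SIAM J. Math. Anal. \textbf{50} (2018), 3715--3790.

\bibitem{D} R. Donninger, \emph{On stable self-similar blowup for equivariant wave maps}, Comm. Pure Appl. Math. \textbf{64} (2011), 1095--1147.

\bibitem{Fan} C. Fan, \emph{Log-log blow up solutions blow up at exactly $m$ points}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 1429--1482.

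\bibitem{KPV1} C. E. Kenig, G. Ponce and L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{KPV2} C. E. Kenig, G. Ponce and L. Vega, \emph{Well-posedness and scattering results for the generalized Korteweg-de Vries equation via the contraction principle}, Comm. Pure Appl. Math. \textbf{46} (1993), 527--620.

\bibitem{K} H. Koch, \emph{Self-similar solutions to super-critical gKdV}, Nonlinearity \textbf{28} (2015), 545--575; arXiv:1404.4591.

\bibitem{L1} Y. Lan, \emph{Stable self-similar blow-up dynamics for slightly $L^2$-supercritical generalized KdV equations}, Comm. Math. Phys. \textbf{345} (2016), 223--269; arXiv:1503.02712.

\bibitem{L2} Y. Lan, \emph{Blow-up solutions for $L^2$-supercritical gKdV equations with exactly $k$ blow-up points}, arXiv:1602.08617.

\bibitem{LY} Y. Lan and X. Yuan, \emph{Construction of two-bubble blow-up solutions for the mass-critical gKdV equations}, arXiv:2602.17457.

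\bibitem{XLi} X. Li, \emph{Multi-bubble blowup for the energy supercritical Schr\"odinger equation}, arXiv:2611.21462.

\bibitem{ZLi} Z. Li, \emph{On stability of self-similar blowup for mass supercritical NLS}, arXiv:2304.02078.

\bibitem{LZ} Z. Li and T. Zhou, \emph{Finite-time blowup for Keller-Segel-Navier-Stokes system in three dimensions}, arXiv:2404.17228.

\bibitem{M1} F. Merle, \emph{Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity}, Comm. Math. Phys. \textbf{129} (1990), 223--240.

\bibitem{M2} F. Merle, \emph{Solution of a nonlinear heat equation with arbitrarily given blow-up points}, Comm. Pure Appl. Math. \textbf{45} (1992), 263--300.

\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, \emph{On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations}, Invent. Math. \textbf{227} (2022), 247--413.

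\bibitem{MRS} F. Merle, P. Rapha\"el and J. Szeftel, \emph{Stable self-similar blow-up dynamics for slightly $L^2$ super-critical NLS equations}, Geom. Funct. Anal. \textbf{20} (2010), 1028--1071.

\bibitem{OAI} OpenAI, \emph{Stable self-similar blowup for a supercritical defocusing Schr\"odinger equation on the torus}, preprint, September 2026, github.com/openai/math.

\bibitem{Stru} N. Strunk, \emph{Well-posedness for the supercritical gKdV equation}, Commun. Pure Appl. Anal. \textbf{13} (2014), 527--542.

\end{thebibliography}

\end{document}
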